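\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{titlepage}
\vspace*{20mm}
\begin{center}
{\Large\bf Exact Sum Rules for the Black Hole Interior}

\vspace{10mm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\begin{abstract}
A sum rule between timelike and spacelike entanglement entropy has been proposed as a way to measure a black hole interior from outside. It is exact for the BTZ black hole, but only perturbative for black holes in higher dimensions. We derive an exact linear sum rule in every dimension, with a state-independent kernel, which also applies to time-dependent spacetimes. For analytic static planar black holes, a second sum rule gives the whole interior metric from the entropies of arbitrarily thin spacelike strips. Under a stated condition on the complexified metric, a Kasner exponent of the singularity appears in the tail of a transform of the equal-time entropy. We also find the optimal exponent with which measurement errors propagate inward. Without analyticity the reconstruction fails, and the null energy condition leaves a sharp upper bound on the interior area.
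\end{abstract}
\end{titlepage}

\textbf{Introduction}

A horizon stops signals from leaving a black hole, but it need not stop an outside observer from working out what lies behind it. Guo recently proposed a classical way to do this \cite{Guo}. The Ryu-Takayanagi (RT) surface of a timelike boundary strip crosses the horizon, while the surfaces of spacelike strips stay outside. If the two kinds of area are related, an exterior observer, Alice, can infer an interior area from her own measurements.

The relation used in \cite{Guo} is exact for the BTZ black hole. In higher dimensions it is known to first order in the thermal correction \cite{GuoXu}. Three questions were left at the level of expectations. Is there an exact relation in the presence of matter or gravitational waves, using only the causal diamond of the strip? How is the interior metric obtained? Can the singularity be seen?

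In this essay we answer these questions with explicit formulas, in Theorems 1, 2 and 3. Theorems 4 and 5 then show what precision Alice needs, and what she can still conclude if the metric is only smooth. It is familiar that an analytic metric is fixed in principle by any open piece of it. Our aim is to give the map from entropies to the interior and to establish its limits.

\bigskip
\textbf{An exact relation between timelike and spacelike entanglement entropy}

We work in an asymptotically AdS$_{d+1}$ spacetime with $d\ge2$ and unit AdS radius, and put $n=d-1$. Consider a strip extended along $d-2$ directions $\vec y$, with one edge at the origin and the other at $(t,x)$. Let $\A(t,x)$ be the area of its extremal surface per unit transverse volume, with the UV divergence subtracted. The entanglement entropy (EE) is $\A/4G$ \cite{RT}. The earlier results closest to ours are as follows.
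\begin{itemize}
\item Timelike EE is defined by analytic continuation. Its dual has been described by joined spacelike and timelike sheets \cite{Doi}, or by complex extremal surfaces \cite{HOS1} continued around the light cone \cite{HOS2}.
\item For BTZ and a class of other two-dimensional states \cite{GHZ},
\begin{equation}\label{old}
\A(t_0,0)=\tfrac12\big[\A(0,t_0)+\A(0,-t_0)\big]+\tfrac12\int_{-t_0}^{t_0}dx\,\partial_t\A(0,x).
\end{equation}
A modified relation holds for planar AdS-Schwarzschild with $d\geq3$, up to an error $O(t_0^{d+2})$ \cite{GuoXu}.
\item Abel inversion of spacelike EE gives the exterior metric. Equal-time strips fix its spatial part \cite{Bilson}, and boosted strips fix the rest \cite{Chae}.
\item Interiors have been probed with complexity \cite{HW}, with timelike EE as the input \cite{FCW,LY}, and with EE continued to complex widths \cite{HZ}. Our input will be real spacelike entropies on a single boundary.
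\end{itemize}

Both of our sum rules use a Fourier version of the classical summation method of Mittag-Leffler \cite{Hardy}. Its advantage is that it needs analyticity only along a line segment. For $\delta>0$ define the entire function
\begin{equation}\label{kernel}
K_\delta(s)=\frac1\pi\int_0^\infty\frac{\cos ks}{\Gamma(1+\delta k)}\,dk .
\end{equation}

\begin{lemma}\label{sum}
Let $\phi\in L^1(\mathbb R)$ be analytic near a real point $s_0$. Suppose it continues holomorphically along the segment from $s_0$ to $s=s_0+is_1$, where $s_1>0$. With $\hat\phi(k)=\int\phi(s')e^{-iks'}ds'$,
\[
\phi(s)=\lim_{\delta\to0^+}\int\frac{dk}{2\pi}\,\frac{\hat\phi(k)e^{iks}}{\Gamma(1+\delta|k|)}
=\lim_{\delta\to0^+}\int ds'\,K_\delta(s-s')\phi(s').
\]
\end{lemma}

\begin{proof}
The two integrals agree by Fubini's theorem. For $\pm\im u>0$ let
\[
\phi_\pm(u)=\int_0^\infty\frac{dk}{2\pi}\,\hat\phi(\pm k)e^{\pm iku}=\pm\frac1{2\pi i}\int\frac{\phi(s')\,ds'}{s'-u}.
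\]
Both Cauchy integrals continue across the real axis near $s_0$, where $\phi_++\phi_-=\phi$. Hence, for some $r>0$, the function $\phi_-=\phi-\phi_+$ is holomorphic and bounded on the half-strip $|\re u-s_0|\le r$, $\im u\le s_1+r$.

The contribution of $k>0$ tends to $\phi_+(s)$ by dominated convergence. For $k<0$ insert Hankel's formula $1/\Gamma(1+a)=(2\pi i)^{-1}\int_H e^\zeta\zeta^{-a-1}d\zeta$. Here $H$ consists of a circle about the origin and both sides of the negative axis outside it. If the radius exceeds $e^{s_1/\delta}$, the integrals can be exchanged, and this contribution equals
\[
\frac1{2\pi i}\int_H\frac{e^\zeta d\zeta}{\zeta}\,\phi_-(s-i\delta\log\zeta).
\]
When $\pi\delta<r$, the argument of $\phi_-$ lies in the half-strip for all $|\zeta|\ge1$ with $|\arg\zeta|\le\pi$. We may therefore shrink the radius to $1$. Dominated convergence then gives the limit $\phi_-(s)$.
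\end{proof}

Now consider a metric that may depend on time,
\begin{equation}\label{FG}
ds^2=\frac1{z^2}\big(dz^2+\gamma_{ab}\,dx^adx^b+\gamma_{ij}\,dy^idy^j\big),\qquad x^\pm=x\pm t,\quad a,b\in\{+,-\}.
\end{equation}
We assume that the $\gamma$'s depend on $(z,x^+,x^-)$, are real-analytic up to $z=0$, and differ from their Minkowski values by $O(z^d)$. For $d=2$ we also assume that the $z^2$ coefficient of $\gamma_{++}$, the null energy, is non-negative. No field equation is imposed. The class contains planar AdS-Schwarzschild, as well as analytic collapse and plane-wave geometries with this falloff.

The useful strips are those whose second edge lies on the past light cone of $(t_0,0)$:
\begin{equation}\label{family}
x^+=t_0,\qquad x^-=\sigma^2/t_0 .
\end{equation}
Write $\A[\sigma]$ for their area. For $0<\sigma\le t_0$ they are spacelike, have proper width $\sigma$, and lie in the closed causal diamond of the interval $[-t_0,t_0]$ at $t=0$. The value $\sigma=it_0$ gives the timelike strip. Nearly null strips are known to be governed by the region near the boundary \cite{KTU,HOS2}. We need the following precise version of this fact.

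\begin{lemma}\label{cone}
For every $t_0>0$ there is a family of extremal surfaces, real for small $\sigma>0$ and shrinking to the boundary as $\sigma\to0$, for which $\sigma^{d-2}\A[\sigma]$ is holomorphic in a disc about $\sigma=0$. For $d=2$ this holds for $\A[\sigma]-2\log\sigma$. If $t_0$ is small, the disc contains $it_0$.
\end{lemma}

\begin{proof}
Let $\omega=\det\gamma_{ij}$. The area is $\int z^{-n}\sqrt{\omega(dz^2+\gamma_{ab}dx^adx^b)}$, and its momenta obey $P_z^2+\gamma^{ab}P_aP_b=z^{-2n}\omega$. Put $\Pi=z^nP_z$ and $U=z^{2n}\gamma^{ab}P_aP_b-\omega$, so that $\Pi^2+U=0$. Multiplying the Hamiltonian flow by $z^n$ gives, in a parameter $\lambda$,
\[
\dot z=\Pi,\qquad \dot\Pi=-\tfrac12\partial_zU,\qquad \dot x^a=z^n\gamma^{ab}P_b,\qquad \dot P_a=-\tfrac12z^{-n}\partial_aU,
\]
and $d\A=\omega z^{-n}d\lambda$. Since $\partial_a\omega=O(z^d)$, this system is analytic at $z=0$. A surface starts at $z=x^a=0$ with $\Pi=1$ and some $P_a$. It returns to $z=0$ at $\lambda=\lambda_1$ with $\Pi=-1$.

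Rescale as in a Penrose limit: $z=\sigma\tilde z$, $x^+=t_0\tilde x^+$, $x^-=\sigma^2\tilde x^-/t_0$. The second edge is now at $\tilde x^\pm=1$. The area is $\sigma^{2-d}$ times the area computed with
\[
\tilde\gamma_{++}=t_0^2\sigma^{-2}\gamma_{++},\qquad \tilde\gamma_{+-}=\gamma_{+-},\qquad \tilde\gamma_{--}=\sigma^2t_0^{-2}\gamma_{--},\qquad\tilde\omega=\omega .
\]
These are holomorphic near $\sigma=0$, because $\gamma_{++}=O(\sigma^d)$.

For $d\ge3$ the metric at $\sigma=0$ is pure AdS. There the initial momentum is mapped to the endpoint by $\tilde x^a=c\,P^a(P^2)^{-d/2n}$ with $c>0$. This map has an invertible derivative at spacelike $P$.

For $d=2$ the limiting metric has $\tilde\gamma_{++}=\tilde z^2L(\tilde x^+)$ with $L\ge0$. The solution of $\psi''=L\psi$ with $\psi(0)=1$, $\psi'(0)=0$ is positive on $[0,1]$. The standard change of coordinates $Z=\tilde z/\psi$, $dX^+=d\tilde x^+/\psi^2$, $X^-=\tilde x^-+\tilde z^2\psi'/\psi$ takes this metric to Poincar\'e AdS$_3$, with spacelike separated endpoints. So the endpoint map again has an invertible derivative.

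In both cases the implicit function theorem gives a solution, with $P_a$ and $\lambda_1$ holomorphic in $\sigma$. Near the first end $\tilde z=\lambda+O(\lambda^{d+1})$, so $\omega\tilde z^{-n}=\lambda^{-n}+O(\lambda)$, and similarly at the other end. Thus $\omega\tilde z^{-n}-\lambda^{-n}-(\lambda_1-\lambda)^{-n}$ has a convergent integral, holomorphic in $\sigma$. With a cutoff $\tilde z=z_c/\sigma$, the two subtracted terms give a holomorphic function of $\lambda_1$ plus the usual divergence. For $d=2$ that divergence is $2\log(\sigma/z_c)$.

Finally, for $|\sigma|\le2t_0$ the rescaled metric differs from AdS by $O(t_0^d)$. The same argument therefore covers this whole disc when $t_0$ is small.
\end{proof}

As usual, we take this surface to be the minimal one for sufficiently thin strips. We define $\A(t_0,0)$ by continuing it along $\sigma=\epsilon+is$, $0\le s\le t_0$, and letting $\epsilon\to0^+$. By Lemma~\ref{cone}, this is an arbitrarily small detour around the light cone, followed by motion through timelike separations with $t\to t-i0$. It is the prescription of \cite{HOS2} for the vacuum-connected surface, with $x^+$ held fixed along the path. Lemma~\ref{cone} guarantees that the continuation exists for a finite range of $t_0$.

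\begin{theorem}\label{T1}
For every metric (\ref{FG}) and every $t_0$ for which this continuation exists,
\begin{equation}\label{rule}
\A(t_0,0)=(it_0)^{2-d}\lim_{\epsilon\to0^+}\lim_{\delta\to0^+}\int_0^{t_0}d\sigma\,K_\delta(\epsilon+it_0-\sigma)\,\sigma^{d-2}\A[\sigma].
\end{equation}
The integrand contains the physical spacelike entropies, even if they have phase transitions at finite $\sigma$.
\end{theorem}

\begin{proof}
Let $\phi=\sigma^{d-2}\A[\sigma]$ on $(0,t_0)$, and $\phi=0$ elsewhere. By Lemma~\ref{cone}, $\phi$ is integrable at $0$ and analytic near every small $\epsilon>0$. Apply Lemma~\ref{sum} with $s_0=\epsilon$ and $s_1=t_0$, and let $\epsilon\to0^+$.
\end{proof}

Like (\ref{old}), this relation is linear, is independent of the state, and uses only the causal diamond. For BTZ, $\A[\sigma]=\log[4z_h^2\sinh(t_0/2z_h)\sinh(\sigma^2/2z_ht_0)]$. The continuation exists for all $t_0$ and gives $\A(0,t_0)+i\pi$, in agreement with (\ref{old}).

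One might hope for a formula without a limit. Suppose that, up to a constant, $\A(t_0,0)$ were a sum of integrals of $\A$ and its derivatives of order at most $m$. Let the integrals run over spacelike separations in the diamond, against fixed finite measures. Perturb AdS by $\delta\gamma_{ab}=z^j\eta_{ab}$ with $j\ge d$. Boost invariance and scaling give the first-order change $\delta\A=c_j\sigma^{j-d+2}$, where $\sigma^2=x^2-t^2$. The coefficient $c_j$ is positive, since the perturbation increases the area element. A finite combination of these perturbations therefore produces
\[
\delta\A=\sigma^2(1-\sigma^2/t_0^2)^J
\]
for any integer $J\geq0$. On the spacelike part of the diamond its derivatives up to order $m$ are $O(J^m)$. Its timelike value is $-2^Jt_0^2$, which is a contradiction for large $J$. So no relation of the type (\ref{old}) holds throughout this class of metrics, even to first order.

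\bigskip
\textbf{Reconstructing the interior from thin spacelike strips}

Alice wants more than one area. We now give her the metric itself, for
\begin{equation}\label{static}
ds^2=\frac1{z^2}\Big(-f(z)dt^2+\frac{dz^2}{g(z)}+dx^2+d\vec y^{\,2}\Big).
\end{equation}
Matter generally makes $f\ne g$, a case left open in \cite{GuoXu}. We assume that $f$, $g$ and $N=\sqrt{f/g}>0$ are real-analytic for $0<z<z_s\le\infty$ and tend to $1$ as $z\to0$. The horizon $z_h<z_s$ is the first zero of $g$. We assume nothing about complex singularities, and we no longer need analyticity at $z=0$.

An extremal surface has conserved momenta $p=\partial_x\A$ and $E=-\partial_t\A$. If its tip is at $z_*$, its edges are separated by
\begin{equation}\label{quad}
x=\int_0^{z_*}\frac{2p\,dz}{\sqrt g\sqrt{z^{-2n}-p^2+E^2/f}},\qquad
t=\int_0^{z_*}\frac{2E\,dz}{f\sqrt g\sqrt{z^{-2n}-p^2+E^2/f}} .
\end{equation}
For equal-time strips $E=0$ and $p=z_*^{-n}$. Choose any $x_0$ such that the RT surfaces with $0<x\le x_0$ form a smooth family, with $dz_*/dx>0$ and tips filling $0<z_*\le z_0<z_h$. This is the usual situation for thin strips, and $x_0$ may be as small as we like. Alice measures $p_0=\partial_x\A(0,x_0)=z_0^{-n}$ and the two functions
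\begin{equation}\label{data}
D_1(p)=x,\qquad D_2(p)=-\frac{\partial_x\A}{\partial_t^2\A}\bigg|_{t=0},\qquad p\ge p_0 .
\end{equation}
The second time derivative is needed. For $x\ne0$ the first one vanishes, and $\A(0,x)$ does not depend on $f$. From her data she forms the Mehler-Fock transforms
\begin{equation}\label{MF}
\varrho_j(k)=\frac1{p_0}\int_{p_0}^\infty dp\,D_j(p)\,P_{-\frac12+ik}\Big(\frac{2p^2}{p_0^2}-1\Big),\qquad j=1,2,
\end{equation}
where $P_\nu$ is the Legendre function. She labels the depth $z>z_0$ by the angle
\[
\vartheta(z)=2\arccos\big[(z_0/z)^n\big]\in(0,\pi).
\]

\begin{theorem}\label{T2}
For every $z\in(z_0,z_s)$ that is not a zero of $g$, the limits
\begin{equation}\label{inside}
R_j(z)=\lim_{\epsilon\to0^+}\lim_{\delta\to0^+}\frac2\pi\int_0^\infty dk\,\frac{\varrho_j(k)\cos\big[k(\epsilon+i\vartheta(z))\big]}{\Gamma(1+\delta k)}
\end{equation}
exist, and the metric on both sides of the horizon is given by
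\begin{equation}\label{metric}
g=\frac1{R_1'(z)^2},\qquad f=\frac{R_1'(z)}{R_2'(z)} .
\end{equation}
\end{theorem}

\begin{proof}
Outside the horizon define $R_1=\int_0^zdz'/\sqrt g$ and $R_2=\int_0^zdz'/(f\sqrt g)$, which satisfy (\ref{metric}). Let $E\to0$ in (\ref{quad}) and use $E/t\to-\partial_t^2\A$. This gives
\[
D_j(p)=2p\int_0^{z_*}\frac{dR_j(z)}{\sqrt{z^{-2n}-p^2}} .
\]
Since $\int_u^vda/\sqrt{(a-u)(v-a)}=\pi$, we obtain the Abel inversion used in \cite{Bilson,Chae},
\begin{equation}\label{abel}
R_j(z)=\frac1\pi\int_{z^{-n}}^\infty\frac{D_j(p)\,dp}{\sqrt{p^2-z^{-2n}}},\qquad z\le z_0 .
\end{equation}
Now introduce
\begin{equation}\label{eta}
z^{-n}=p_0\cosh(\eta/2),\qquad p=p_0\cosh(\alpha/2),
\end{equation}
so that $p^2-z^{-2n}=\frac12p_0^2(\cosh\alpha-\cosh\eta)$. As a function of real $\eta$, $R_j$ is even and analytic. It is integrable, because $R_j\sim z$ decays like $e^{-|\eta|/2n}$. Mehler's integral \cite{Lebedev} reads
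\[
P_{-\frac12+ik}(\cosh\alpha)=\frac{\sqrt2}{\pi}\int_0^\alpha\frac{\cos k\eta\,d\eta}{\sqrt{\cosh\alpha-\cosh\eta}} .
\]
Combining it with (\ref{abel}) gives
\[
\int_0^\infty R_j\cos k\eta\,d\eta=\varrho_j(k).
\]
The exchange of integrals is allowed because $D_j>0$ and $R_j$ is integrable.

Fix $z$, and consider the segment $\eta=\epsilon+i\vartheta'$ with $0<\vartheta'\le\vartheta(z)$. On it $\im\cosh(\eta/2)=\sinh(\epsilon/2)\sin(\vartheta'/2)>0$. Its image under (\ref{eta}) therefore runs just below the real interval $[z_0,z]$. In a thin neighborhood of this interval, $f$ and $g$ are holomorphic and have only real zeros. Hence $R_j$ continues along the segment for small $\epsilon$, and Lemma~\ref{sum} shows that the inner limit in (\ref{inside}) is this continuation. The outer limit is its boundary value at $z-i0$. The identities (\ref{metric}) are preserved by the continuation and do not depend on the sign of $\sqrt g$.
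\end{proof}

The interior area of \cite{Guo} follows by one integration. From now on let $z_s$ be the singularity, or the inner horizon if there is one. The two spacelike sheets with $p=0$ and energy $E$ have interior area
\begin{equation}\label{Ain}
\A_{\rm in}(E)=2\int_{z_h}^{z_s}\frac{N\,dz}{z^{2n}\sqrt{E^2-w}},\qquad w=-\frac{f}{z^{2n}},
\end{equation}
provided $E^2>\sup w$. Here $N^2=R_1'^3/R_2'$ and $f=R_1'/R_2'$ are given by (\ref{inside}). For any timelike strip Alice may choose $x_0\le t_0$. This establishes, for the metrics (\ref{static}), the expectation of \cite{Guo} that the entanglement wedge of $[-t_0,t_0]$ suffices. Since she obtains the metric itself, the conclusion does not depend on the prescription for timelike EE.

The theorem also covers anisotropic black holes. Replace $dx^2+d\vec y^{\,2}$ by $\sum_{i=1}^ne^{2B_i}dx_i^2$, where the $B_i(z)$ are analytic, vanish at the boundary and sum to zero. A strip with its width along $x_i$ has the same area functional as before, with $(f,g)$ replaced by $(fe^{-2B_i},ge^{2B_i})$. Theorem~\ref{T2} gives these pairs. The product of their second members is $g^n$, which then determines $g$, $B_i$ and $f$. The mixmaster interiors of \cite{HZ} have this form. There, complex features of the metric hide the real interior from two-point functions. They do not obstruct (\ref{inside}), which stays next to the real $z$ axis.

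\bigskip
\textbf{Detecting the singularity}

Near a Kasner singularity $g_{xx}\propto\tau^{2\kappa}$, where $\tau$ is the remaining proper time. In the coordinates (\ref{static}) this means
\begin{equation}\label{kasner}
g=-g_0\,(z/z_h)^{2/\kappa}\,[1+o(1)],\qquad z\to\infty .
\end{equation}
Theorem~\ref{T2} already determines $\kappa$. Kasner exponents have also been sought in timelike EE and in two-point functions \cite{LY,CV}. We now show that $\kappa$ can be read from the equal-time entropy alone, using a single real integral.

Suppose that the RT surfaces sweep out the whole exterior. Take $x_0=\infty$, so that $z_0=z_h$ and $p_0/4G$ is the thermal entropy density. With $\alpha$ as in (\ref{eta}), define
\begin{equation}\label{Phi}
\Phi(k)=\frac1{\pi p_0}\int_{p_0}^\infty dp\,x(p)\bigg[\frac1{\sinh(\alpha/2)}-\sqrt2\,k\int_0^\alpha\frac{\sin k\eta\,d\eta}{\sqrt{\cosh\alpha-\cosh\eta}}\bigg].
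\end{equation}
This kernel is chosen so that the horizon drops out of the behavior at large $k$.

\begin{theorem}\label{T3}
Suppose that $g$ is holomorphic in a sector slightly wider than $|\arg z|\le\pi/2n$, and that its only zero there is a simple zero at $z_h$. Suppose also that $g\to1$ as $z\to0$ and (\ref{kasner}) holds, both uniformly in the sector. Then, as $k\to\infty$,
\begin{equation}\label{tail}
\Phi(k)=\frac{\pi z_h}{n\sqrt{g_0}}\,(2k)^{\nu-1}e^{-\pi k}\Big[\frac1{\Gamma(\nu)}+o(1)\Big],\qquad \nu=\frac{d-1/\kappa}{d-1}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{abel}) and an integration by parts,
\[
\Phi=R_1\big|_{\eta=0}-k\int_0^\infty R_1\sin k\eta\,d\eta=\int_0^\infty\mu\cos k\eta\,d\eta,\qquad
\mu=-\frac{dR_1}{d\eta}=\frac{z\tanh(\eta/2)}{2n\sqrt g}.
\]
For small $r>0$, (\ref{eta}) maps the simply connected region $|\im\eta|<\pi+r\min(|\re\eta|,1)$ into the sector. In this region $z=z_h$ only at $\eta=0$, where the double zeros of $g$ and $\tanh^2(\eta/2)$ cancel. So $\mu^2$ is holomorphic, even and free of zeros. Hence $\mu$ extends to an even holomorphic function. It is positive on both axes and decays exponentially as $\re\eta\to\pm\infty$.

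Put $s=\pi+i\eta$. Then $\cosh(\eta/2)=\sin(s/2)$, so the singularity is at $s=0$. There (\ref{kasner}) gives
\[
\mu=\frac{z_h}{2n\sqrt{g_0}}\,(2/s)^\nu\,[1+o(1)] .
\]
Since $\mu$ is even, $\Phi=\pi e^{-\pi k}(2\pi i)^{-1}\int\mu\,e^{ks}ds$, taken upward along $\re s=\pi$. Deform the contour so that it passes around $s=0$ at distance $1/k$, follows two short rays into $\re s<0$, and then runs vertically. The vertical parts are exponentially smaller than any power of $k$. On the remainder, rescale $s\to s/k$. Dominated convergence and Hankel's formula give (\ref{tail}).
\end{proof}

Unless $\nu$ is a non-positive integer, the power of $k$ thus measures $\kappa=1/(d-n\nu)$. For AdS-Schwarzschild the nearest complex zeros of $g$ lie at $\arg z=\pm2\pi/d$, outside the sector, and $\nu=d/(2d-2)$. For BTZ, $\mu=z_h/(2\cosh(\eta/2))$ gives exactly $\Phi=\pi z_h/(2\cosh\pi k)$, which confirms (\ref{tail}) with $\nu=1$.

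If the sector contains just one further zero, a simple inner horizon at $z_-$, the nearest singularity of $\mu$ is an inverse square root at $\eta=i\vartheta(z_-)$. The same argument gives $\Phi\propto k^{-1/2}e^{-k\vartheta(z_-)}$. The decay rate then measures the ratio of the two horizon areas, which equals $\cos(\vartheta(z_-)/2)$.

\bigskip
\textbf{The limits of exterior measurements}

The interior appears in exponentially small terms, so we should ask how accurate Alice has to be. This requires a prior bound on the metric. Take $d\ge3$, fix $z_h$ and $M>1$, and consider
\[
g=\frac{1-(z/z_h)^d}{h(z)^2}.
\]
Here $h$ is holomorphic with $1/M\le|h|\le M$ in $|\arg z|<\pi/2n$, is positive for real $z$, and tends to $1$ at the boundary. We use the coordinates (\ref{eta}) with $z_0=z_h$. The proof below adapts the standard analysis of analytic continuation in a strip \cite{Trefethen}.

\begin{theorem}\label{T4}
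Suppose two such metrics have widths with $|x(p)-\tilde x(p)|\le\varepsilon\,x(p)$ for all $p>p_0$. At each $z>z_h$, for small $\varepsilon$,
\begin{equation}\label{holder}
|g(z)-\tilde g(z)|\le C\,\varepsilon^{\beta(z)}\log\frac1\varepsilon,\qquad \beta(z)=\frac2\pi\arcsin\Big[\Big(\frac{z_h}z\Big)^{d-1}\Big].
\end{equation}
The exponent is optimal: there are such pairs with $|g(z)-\tilde g(z)|\ge c\,\varepsilon^{\beta(z)}$. The positive constants $c$ and $C$ depend only on $z/z_h$, $d$ and $M$.
\end{theorem}

\begin{proof}
Set $z_h=1$. We have $\mu=h\mu_S$, where $\mu_S$ is the Schwarzschild function. Let $\Delta(\eta)=\int_\eta^\infty(\mu-\tilde\mu)\,d\eta'$. The kernel in (\ref{abel}) is positive, so $|\Delta|\le\varepsilon R_1\le C\varepsilon$ for $\eta\ge0$. Since $\Delta(-\eta)=2\Delta(0)-\Delta(\eta)$, a bound $C\varepsilon$ holds on the whole real axis. Also $\Delta$ is uniformly bounded for $|\im\eta|<\pi$, because $\mu_S$ decays exponentially and its singularities at $\pm i\pi$ have $\nu<1$.

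Hadamard's three-lines theorem gives $|\Delta|\le C\varepsilon^{1-|\im\eta|/\pi}$. Apply Cauchy's estimate on a circle of radius $1/\log(1/\varepsilon)$ about $i\vartheta(z)$. This bounds $\mu-\tilde\mu$, and hence $g-\tilde g$, by the right side of (\ref{holder}), since $1-\vartheta/\pi=\beta$.

For optimality take $h=1$ and
\[
\tilde h=1+\Big(1-\frac1M\Big)\Big(\frac z{1+z}\Big)^d\varepsilon\cos k\eta,\qquad e^{-\pi k}=\varepsilon .
\]
Being even in $\eta$, this is holomorphic in $z$. It is in the class because $|\varepsilon\cos k\eta|\le1$ in the strip. In the exterior $|\tilde h-1|\le\varepsilon$, so the widths change by at most a fraction $\varepsilon$. In the interior $\varepsilon\cos k\eta=\varepsilon\cosh k\vartheta\ge\varepsilon^\beta/2$.
\end{proof}

Of every digit that Alice measures, a fraction $\beta(z)$ survives at depth $z$. Near the singularity $\beta$ is proportional to the transverse area density, so the number of digits she needs grows as the inverse of that area.

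Finally, let us drop analyticity. Let $f$ and $N>0$ be merely smooth, with a simple zero of $f$ at $z_h$ and $f<0$ for $z_h<z<z_s$. We impose only the null energy condition (NEC), $R_{\mu\nu}k^\mu k^\nu\ge0$ for null $k^\mu$. Define a comparison geometry by
\[
N_S=N(z_h),\qquad f_S=\frac{z_h|f'(z_h)|}{d}\Big(1-\frac{z^d}{z_h^d}\Big).
\]
This is AdS-Schwarzschild up to constant rescalings, and its parameters are limits of exterior quantities. Let $\A_S(E)$ be its interior area (\ref{Ain}). Bounds on entanglement growth rates from energy conditions were found in \cite{Mezei,LiYang}. The following bound applies to the whole interior area.

\begin{theorem}\label{T5}
Let $E^2>\sup w_S$. The NEC implies
\begin{equation}
0<\A_{\rm in}(E)\le\A_S(E).
\end{equation}
Every value in this range is attained by a smooth metric that obeys the NEC and whose exterior is exactly AdS-Schwarzschild (BTZ for $d=2$).
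\end{theorem}

\begin{proof}
Use the coordinate $\xi=\int_{z_h}^zNz'^{-2n}dz'$. Let a dot denote $d/d\xi$, and put $b=\dot z/z=z^{2n-1}/N$. Then $\A_{\rm in}=2\int d\xi/\sqrt{E^2-w}$. The interior is a cosmology with scale factors $\sqrt{-f}/z$ and $1/z$. Its Ricci tensor is diagonal, and in an orthonormal frame with proper time $\tau$,
\[
R_{\hat\tau\hat\tau}+R_{\hat t\hat t}=\frac{nzg}{N}\frac{dN}{dz},\qquad
R_{\hat\tau\hat\tau}+R_{\hat x\hat x}=-\frac{z^{2-2n}}2\big[\ddot w+nb\dot w+2n(n-1)b^2w\big].
\]
Since $g<0$, the NEC is equivalent to
\begin{equation}\label{NEC}
dN/dz\le0,\qquad \ddot w+nb\dot w+2n(n-1)b^2w\le0 .
\end{equation}
The comparison geometry saturates both inequalities.

Compare the two geometries at equal $\xi$. From $N\le N_S$ we get $z\ge z_S$ and $b\ge b_S$, and the range of $\xi$ is no longer than in the comparison geometry. Also $\dot w_S\ge-(n-1)b_Sw_S$, because $z^{n-1}w_S$ increases in that geometry. The Wronskian $W=\dot ww_S-w\dot w_S$ therefore obeys
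\[
\dot W+nbW\le-n(b-b_S)\,w\,\big[\dot w_S+2(n-1)(b+b_S)w_S\big]\le0 .
\]
It vanishes at the horizon, so $W\le0$. Thus $w/w_S$ is non-increasing from its horizon value $1$. Hence $w\le w_S$, which proves the bound.

To attain all values, take a smooth non-decreasing function $\psi(z)$ that vanishes exactly for $z\le z_h$. Put $N=e^{-a\psi}$ with $a\ge0$, and impose equality in the second condition of (\ref{NEC}). With primes denoting $d/d\log z$, that equation is
\[
w''+(3n-1+a\psi')\,w'+2n(n-1)\,w=0 .
\]
It is regular at the horizon. So the Schwarzschild exterior extends to a smooth solution for all $z$.

The function $v=w'+(n-1)w$ is positive at the horizon and satisfies $v'+(2n+a\psi')v=(n-1)a\psi'w$. It therefore stays positive as long as $w\ge0$. So $z^{n-1}w$ increases, and $w>0$ throughout the interior. The resulting metric obeys the NEC.

Since $w\le\sup w_S<E^2$ and $N\le1$, dominated convergence shows that $\A_{\rm in}$ is continuous in $a$ and tends to zero as $a\to\infty$. At $a=0$ it equals $\A_S$.
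\end{proof}

All the metrics in this family give Alice identical data. The suggestion in \cite{Guo} that the reconstruction survives the addition of matter is therefore true for analytic static planar metrics, but false for smooth ones obeying only the NEC. In the smooth case her measurements still give an upper bound, which is optimal already for a Schwarzschild exterior.

\bigskip
\textbf{Summary and discussion}

The relation between timelike and spacelike EE has an exact, linear and state-independent form in every dimension, given by (\ref{rule}). For analytic static planar black holes, (\ref{inside}) turns the entropies of thin strips into the full interior metric, and (\ref{tail}) gives a direct signal of the singularity under its sector hypothesis. The correlation between inside and outside that these formulas express rests on analyticity. Its strength at depth $z$ is measured by the exponent $\beta(z)$, and with the NEC alone it reduces to an inequality.

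Two questions remain open. We have not shown that the continuation in Theorem~\ref{T1} exists for arbitrarily large $t_0$, or that it dominates other complex saddles there. Also, although that theorem allows time dependence, our explicit formula for the interior metric requires a static planar geometry. Extending it to a collapsing black hole is the natural next step.

\begin{thebibliography}{99}
\bibitem{Guo} W.-z.~Guo, \emph{Measuring the black hole interior from the exterior}, arXiv:2505.09878.
\bibitem{GuoXu} W.-z.~Guo and J.~Xu, \emph{A duality of Ryu-Takayanagi surfaces inside and outside the horizon}, arXiv:2502.16774.
\bibitem{RT} S.~Ryu and T.~Takayanagi, arXiv:hep-th/0603001; V.~E.~Hubeny, M.~Rangamani and T.~Takayanagi, arXiv:0705.0016.
\bibitem{Doi} K.~Doi, J.~Harper, A.~Mollabashi, T.~Takayanagi and Y.~Taki, arXiv:2210.09457 and arXiv:2302.11695.
\bibitem{HOS1} M.~P.~Heller, F.~Ori and A.~Serantes, \emph{Geometric interpretation of timelike entanglement entropy}, arXiv:2408.15752.
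\bibitem{HOS2} M.~P.~Heller, F.~Ori and A.~Serantes, \emph{Temporal entanglement from holographic entanglement entropy}, arXiv:2507.17847.
\bibitem{GHZ} W.-z.~Guo, S.~He and Y.-X.~Zhang, \emph{Relation between time- and spacelike entanglement entropy}, arXiv:2402.00268.
\bibitem{Bilson} S.~Bilson, \emph{Extracting spacetimes using the AdS/CFT conjecture: Part II}, arXiv:1012.1812.
\bibitem{Chae} J.-S.~Chae, \emph{Covariant holographic entanglement entropy inversion to reconstruct bulk geometry}, arXiv:2605.16459.
\bibitem{HW} K.~Hashimoto and R.~Watanabe, \emph{Bulk reconstruction of metrics inside black holes by complexity}, arXiv:2103.13186.
\bibitem{FCW} H.~Feng, T.-S.~Chen and S.-F.~Wu, \emph{Metric reconstruction from timelike entanglement entropy}, arXiv:2608.16517.
\bibitem{LY} Z.-H.~Li and R.-Q.~Yang, \emph{Linear growth of holographic time-like entanglement entropy and Kasner exponents}, arXiv:2606.21079.
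\bibitem{HZ} S.~A.~Hartnoll and A.~Zhiboedov, \emph{A veiled BKL singularity and its holographic probes}, arXiv:2611.41791.
\bibitem{Hardy} G.~H.~Hardy, \emph{Divergent Series}, Oxford University Press (1949).
\bibitem{KTU} Y.~Kusuki, T.~Takayanagi and K.~Umemoto, \emph{Holographic entanglement entropy on generic time slices}, arXiv:1703.00915.
\bibitem{Lebedev} N.~N.~Lebedev, \emph{Special Functions and Their Applications}, Dover (1972), Section 7.4.
\bibitem{CV} N.~\v{C}eplak and S.~Valach, \emph{Where's Kasner? OPE signature of Kasner exponents}, arXiv:2609.23776.
\bibitem{Trefethen} L.~N.~Trefethen, \emph{Quantifying the ill-conditioning of analytic continuation}, BIT Numer. Math. \textbf{60} (2020) 901.
\bibitem{Mezei} M.~Mezei, \emph{On entanglement spreading from holography}, arXiv:1612.00082.
\bibitem{LiYang} Z.~Li and R.-Q.~Yang, \emph{Upper bounds of holographic entanglement entropy growth rate for thermofield double states}, arXiv:2205.15154.
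\end{thebibliography}
\end{document}
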